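\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Iso}{\operatorname{Iso}(\Lambda)}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Transmutation operators and the isospectral sets of Schr\"odinger operators with discrete spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the set of all smooth potentials $q$ on the real line for which the operator $-d^2/dx^2+q$ has a prescribed discrete spectrum $\lambda_0<\lambda_1<\ldots$, with no condition on $q$ at infinity. This set is proved to be connected for every spectrum. For $\lambda_n=2n+1$ this answers, in the class of smooth potentials, the question of Gesztesy and Simon about the isospectral set of the harmonic oscillator. The set is non-empty if and only if $\lambda_{n+1}-\lambda_n=o(\sqrt{\lambda_n})$.

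The proof combines transmutation operators of finite rank and of Hardy type, the Gelfand--Levitan equation and a random factorization of meromorphic inner functions.

The same gap condition is shown to characterize the discrete spectra of perturbed Bessel operators on the half-line with smooth potentials and integer angular momentum.
\end{abstract}

\section{Introduction}

The object of this work is the Sturm--Liouville equation with two singular endpoints
\begin{equation}\label{SL}
Lu=-u''+q(x)u=\lambda u,\qquad x\in\R,
\end{equation}
where $q\in C^\infty(\R)$ is real valued. Nothing is assumed about the growth, sign or oscillation of $q$ at infinity. Fix a sequence
\[
\Lambda=\{\lambda_0<\lambda_1<\lambda_2<\ldots\},\qquad \lambda_n\to\infty .
\]
By $\Iso$ we denote the set of those $q$ for which $L$ is bounded below on $C_0^\infty(\R)$ and its closure $H_q$, which is then self-adjoint, has the spectrum $\Lambda$. The set carries the topology of $C^\infty(\R)$, that is, of locally uniform convergence of all derivatives. Two questions come first in the inverse spectral problem for \eqref{SL}: for which $\Lambda$ is $\Iso$ non-empty, and does it consist of a single piece?

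The standard tool for a singular endpoint is a Volterra transmutation operator which relates the equation to an explicitly solvable model. For the perturbed Bessel equation
\begin{equation}\label{Bessel}
-u''+\left(\frac{\ell(\ell+1)}{x^2}+q(x)\right)u=\lambda u
\end{equation}
such an operator goes back to Volk \cite{Volk}. Kravchenko and Torba \cite{KT} expanded its kernel into a Fourier--Jacobi series and named the inverse spectral problem as an application. On the whole line the main model is the harmonic oscillator. McKean and Trubowitz \cite{MT} described its isospectral perturbations of Schwartz class, Levitan \cite{Lev87} treated operators with a common discrete spectrum by transmutation operators, and Chelkak, Kargaev and Korotyaev \cite{CKK} characterized the spectral data of $x^2+p(x)$ with $p',\,xp\in L_2(\R)$. Without a model, the known results are uniqueness theorems \cite{ET} and deformations that change finitely many spectral data \cite{GST,GT}.

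If one endpoint is regular, no model is needed at the other. Gesztesy and Simon \cite{GS} proved that on the half-line every isospectral set is connected, by interpolating linearly between spectral measures. They pointed out that on the whole line the question is open even for the harmonic oscillator; see also the survey \cite{Ges}. Their argument does not carry over. The spectral matrix at a finite point is subject to a nonlinear constraint, and nothing forces two isospectral potentials to be comparable near $\pm\infty$, so a transmutation operator cannot be normalized there either.

We answer both questions for all sequences $\Lambda$. We prove that \emph{$\Iso$ is always connected} (Theorem \ref{Thm connected}), and that \emph{it is non-empty if and only if}
\begin{equation}\label{gap}
\lambda_{n+1}-\lambda_n=o\bigl(\sqrt{\lambda_n}\bigr),\qquad n\to\infty
\end{equation}
(Theorem \ref{Thm existence}).

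The idea is the following. Suppose that $q$ vanishes at the origin with all its derivatives, and let $m_\pm$ be the Weyl functions of the two half-lines. Under a positivity condition the functions
\begin{equation}\label{Spm}
S_\pm(\omega)=\frac{m_\pm(\omega^2)-i\omega}{m_\pm(\omega^2)+i\omega}
\end{equation}
are inner in the upper half-plane and decay faster than any power above a logarithmic curve. The eigenvalues are the squares of the positive roots of the equation
\begin{equation}\label{product}
S_-(\omega)S_+(\omega)=1 .
\end{equation}
Thus the spectrum depends only on the product $S_-S_+$. After a Cayley transform the products with a given spectrum form a convex set. A Blaschke factor can be carried from $S_-$ to $S_+$ along an isospectral path of Darboux transformations. Two further facts complete the proof. Every connected component of $\Iso$ contains a potential of this special kind, up to an additive constant, and every product can be split into two rapidly decaying factors by distributing its zeros at random.

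Several ingredients are borrowed. The convexity step is the one of \cite{GS}, applied to a different measure. Meromorphic inner functions are a standard language for Weyl functions \cite{MP}. Darboux transformations with two complex conjugate energies appear in \cite{AICD}. Approximate square roots of Blaschke products are obtained by splitting the zeros, deterministically, in \cite{GN}. The construction of positive quadrature formulas by the Hahn--Banach theorem follows \cite{MNW}.

The plan of the paper is this. Section \ref{S2} contains the classical facts that we use and two families of isospectral transmutations. In Section \ref{S3} we describe the functions \eqref{Spm} (Propositions \ref{Prop half} and \ref{Prop glue}). In Section \ref{S4} an arbitrary potential is deformed into one which is constant to infinite order at the origin (Theorem \ref{Thm flat}). In Section \ref{S5} we show that factorizations exist (Corollary \ref{Cor split}) and that all factorizations of one product lie in one component (Theorem \ref{Thm fibre}). The two main theorems are proved in Sections \ref{S6} and \ref{S7}. Section \ref{S8} treats examples, including equation \eqref{Bessel}. Appendix \ref{AppA} is devoted to the continuous dependence of the potential on the inner function, and Appendix \ref{AppB} to quadrature formulas.

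\section{Weyl functions, the Gelfand--Levitan equation and isospectral transmutations}\label{S2}

A smooth function is called \emph{flat} if it vanishes at $0$ with all its derivatives. A \emph{component} is a connected component of $\Iso$. Components are closed in $\Iso$. We write $W$ for Wronskians, $W(f,g)=fg'-f'g$.

If $L$ is bounded below on $C_0^\infty(\R)$, both endpoints are in the limit point case \cite[Chap.~2]{BS}. Let $u_\pm(x,\lambda)$ be the Weyl solutions, square integrable near $\pm\infty$, and let $m_\pm(\lambda)=\pm u_\pm'(0,\lambda)/u_\pm(0,\lambda)$. For $q\in\Iso$ these are meromorphic Herglotz functions. Their poles and zeros are the Dirichlet and Neumann eigenvalues of the half-lines, and each of them determines $q$ on its half-line \cite{Mar}. As $\lambda\to\infty$ along any ray other than the positive one,
\begin{equation}\label{masympt}
u_\pm'(x,\lambda)/u_\pm(x,\lambda)=\mp\sqrt{-\lambda}+O(|\lambda|^{-1/2}).
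\end{equation}
This holds locally uniformly in $x$, and all $x$-derivatives of the remainder obey the same bound. Indeed, the left-hand side solves a Riccati equation and has a complete, locally uniform asymptotic expansion \cite{CG}.

Let $\psi_n$ be the real normalized eigenfunctions. For $\lambda_n>0$ put $\omega_n=\sqrt{\lambda_n}$ and define $a_n>0$ and $\theta_n$ by $\psi_n(0)=a_n\cos\theta_n$, $\psi_n'(0)=-\omega_na_n\sin\theta_n$. Variation of constants gives
\begin{equation}\label{WKB}
\psi_n^{(p)}(x)=a_n\omega_n^p\bigl(\cos(\omega_nx+\theta_n+p\pi/2)+O(1/\omega_n)\bigr),\qquad p=0,1,\ldots,
\end{equation}
locally uniformly in $x$ and uniformly for $q$ in bounded subsets of $C^\infty(\R)$. The local Weyl law \cite{LS} states that $\sum_{\lambda_n\le N^2}\psi_n^2(x)=N/\pi+o(N)$ locally uniformly in $x$. Integrating it over $[0,1]$ and using \eqref{WKB} we get
\begin{equation}\label{Weyl}
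\sum_{n\in J_N}a_n^2=\Bigl(\frac2\pi+o(1)\Bigr)N,\qquad J_N:=\{n:\ N<\omega_n\le 2N\}.
\end{equation}

We need the Gelfand--Levitan theorem in the following form. Let $\mu$ be an even positive measure on $\R$ with $\int(1+s^2)^{-1}d\mu<\infty$. Let $\rho$ be the image of the measure $\frac2\pi s^2d\mu(s)$, $s>0$, under the map $s\mapsto s^2$, and consider the even tempered distribution
\begin{equation}\label{phi}
\phi(t)=\frac1\pi\int_\R\cos st\,\bigl(d\mu(s)-ds\bigr).
\end{equation}

\begin{theorem}[{\cite[Chap.~2]{Mar}, \cite{Rem}}]\label{Thm GL}
The measure $\rho$ is the Dirichlet spectral measure of a real potential $q\in C^\infty[0,\infty)$ if and only if
\begin{enumerate}
\item[(a)] $\phi$ is a continuous function on $\R$ and is infinitely differentiable on $[0,\infty)$;
\item[(b)] an odd compactly supported $g\in L_2(\R)$ whose Fourier transform vanishes $\mu$-almost everywhere is zero.
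\end{enumerate}
In this case $q(x)=2\frac{d}{dx}K(x,x)$, where the transmutation kernel $K$ is the unique solution of
\begin{equation}\label{GL}
K(x,t)+f(x,t)+\int_0^xK(x,y)f(y,t)\,dy=0,\qquad f(x,t)=\frac{\phi(x-t)-\phi(x+t)}2,
\end{equation}
for $0\le t\le x$.
\end{theorem}

By \eqref{GL}, $K=O(x^p)$ as $x\to0$ for all $p$ if and only if the same is true of $f$. By the Goursat problem for $K$, this is also equivalent to the flatness of $q$. Hence $q$ is flat if and only if $\phi-\phi(0)$ is flat.

Our first family of transmutations is given by the double commutation method \cite{GT}. Let $q\in\Iso$, let $J$ be a finite set of indices, $\Psi=(\psi_n)_{n\in J}$ a column vector and $C=\operatorname{diag}(c_n)_{n\in J}$ with $|c_n|\le1/2$. Put
\[
G(x)=\int_{-\infty}^x\Psi\Psi^T dt,\qquad M(x)=(I+CG(x))^{-1}C,
\]
so that $0\le G\le I$. Then
\begin{equation}\label{qC}
q_C=q-2\bigl(\Psi^TM\Psi\bigr)'
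\end{equation}
belongs to $\Iso$. Its normalized eigenfunctions are $\sqrt{1+c_n}\,T_C\psi_n$, where $c_n=0$ for $n\notin J$ and
\begin{equation}\label{TC}
T_Cf(x)=f(x)-\Psi^T(x)M(x)\int_{-\infty}^x\Psi(t)f(t)\,dt .
\end{equation}
Scaling $C$ to zero joins $q_C$ to $q$ by a path in $\Iso$.

The second family consists of Darboux transformations. Let $z\in\C\setminus[\lambda_0,\infty)$ and $v=u_-(\cdot,z)$. Define
\begin{align*}
Df&=W(v,f)/v, & q^z&=q-2(\log v)'' &&\text{for real }z,\\
Df&=W(v,\bar v,f)/W(v,\bar v), & q^z&=q-2(\log W(v,\bar v))'' &&\text{for non-real }z.
\end{align*}
In the first case $v$ may be taken positive. In the second case $W(v,\bar v)=(z-\bar z)V$, where $V(x)=\int_{-\infty}^x|v|^2dt>0$. So $q^z$ is real and smooth. By Crum's theorem \cite{Crum}, $D$ maps solutions of \eqref{SL} into solutions of the equation with the potential $q^z$.

\begin{lemma}\label{Lem Darboux}
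The potential $q^z$ belongs to $\Iso$ and is joined to $q$ by a path in $\Iso$. For non-real $\lambda\ne z,\bar z$ its Weyl solutions are $Du_\pm(\cdot,\lambda)$.
\end{lemma}

\begin{proof}
Let $z$ be real. This case is classical \cite{Deift}. If $\bar D$ is the closure of $D$ from $C_0^\infty(\R)$, then $\bar D^*\bar D=H_q-z$ and $\bar D\bar D^*=H_{q^z}-z$. These operators have the same non-zero spectrum. The kernel of $\bar D^*$ is trivial, because $v$ is square integrable near $-\infty$ and therefore $1/v$ is not. Hence $q^z\in\Iso$. After a smooth cut-off, $u_\pm$ belongs to the domain of $H_q$ and so to that of $\bar D$. Thus $Du_\pm$ is square integrable near $\pm\infty$.

Let $z$ be non-real. Then $v\notin L_2(\R)$, so $V$ maps $\R$ onto $(0,\infty)$. The unitary substitution $f(x)=v(x)g(V(x))$ turns the Volterra operator
\[
Tf(x)=f(x)-\frac{v(x)}{V(x)}\int_{-\infty}^xf(t)\overline{v(t)}\,dt
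\]
into the Hardy operator $g\mapsto g(s)-\frac1s\int_0^sg$, which is unitary on $L_2(0,\infty)$ \cite{BHS}. Next,
\[
Df=-(L-\bar z)f+\frac vV\,W(f,\bar v),
\]
since both sides are monic second order operators annihilating $v$ and $\bar v$. For a solution $f$ of \eqref{SL} we have $W(f,\bar v)'=(\lambda-\bar z)f\bar v$. Hence $D\psi_n=(\bar z-\lambda_n)T\psi_n$. So the functions $T\psi_n$ form an orthonormal basis and solve the new equation with $\lambda=\lambda_n$. This shows that $q^z\in\Iso$. Let $f$ be equal to $u_\pm$ for $\pm x>0$ and to zero elsewhere. On that half-line $(\bar z-\lambda)Tf=Du_\pm+c_\pm v/V$, where $c_-=0$ and $v/V\in L_2(0,\infty)$. Again $Du_\pm$ is square integrable near $\pm\infty$.

Finally, $q^z$ depends continuously on $z$ along a ray. With $w=v'/v$ we have $q^z=q-2w'$ in the real case and $q^z=q-4\Re w'-2(\log|\Im w|)''$ in the non-real case. By \eqref{masympt}, $q^z\to q$ in $C^\infty(\R)$ as $z$ tends to $-\infty$, respectively to infinity along a non-real ray.
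\end{proof}

\section{Inner functions of flat potentials}\label{S3}

Here we determine which functions \eqref{Spm} occur for flat potentials. Let $\cI$ be the set of inner functions $S$ in the upper half-plane $\C_+$ which are meromorphic in $\C$ and satisfy $S(-\bar\omega)=\overline{S(\omega)}$ and $S(0)=1$. For a non-constant $S\in\cI$ the function $F=(1+S)/(1-S)$ has positive real part, and
\begin{equation}\label{F}
F(\omega)=-i\beta\omega+\frac1{\pi i}\int_\R\frac{\omega\,d\mu(s)}{s^2-\omega^2},\qquad\beta\ge0 .
\end{equation}
The even positive measure $\mu$ has its atoms exactly at the points of the discrete set
\[
Z(S)=\{s\in\R:\ S(s)=1\}
\]
and no other mass. Conversely, every such measure with an atom at $0$ and with $\int(1+s^2)^{-1}d\mu<\infty$ defines a function $S=(F-1)/(F+1)\in\cI$. Note that $|S|\le|F-1|$ in $\C_+$.

Put $h(s)=2+\log(1+s^2)$, so that $|h'|\le1$. Let $\Omega=\{s+iy:\ y\ge h(s)\}$ and $\Gamma=\partial\Omega$. Define
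\[
\|S\|_p=\sup_{\omega\in\Omega}|\omega^pS(\omega)|,\qquad \cS=\{S\in\cI:\ \|S\|_p<\infty\text{ for all }p=0,1,\ldots\}.
\]
By the Phragm\'en--Lindel\"of principle the supremum may be taken over $\Gamma$. The product of a function from $\cS$ and a function from $\cI$ belongs to $\cS$. For $S\in\cS$ we have $\sup_\Omega|S|<1$, and therefore $|F-1|\le c|S|$ in $\Omega$.

If $\beta=0$ and the distribution \eqref{phi} is a continuous function near the origin, then Parseval's identity applied to $e^{i\omega|t|}$ gives
\begin{equation}\label{Laplace}
F(\omega)-1=\int_0^\infty\phi(t)e^{i\omega t}\,dt,\qquad \omega\in\C_+ .
\end{equation}
Away from the origin the integral is understood as the action of a tempered distribution.

\begin{lemma}\label{Lem PW}
A non-constant $S\in\cI$ belongs to $\cS$ if and only if $\beta=0$ and $\phi$ is a flat function from $C^\infty(\R)$. In this case
\begin{equation}\label{contour}
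\phi(t)=\frac1{2\pi}\int_\Gamma\bigl(F(\omega)-1\bigr)e^{-i\omega t}\,d\omega,\qquad t\ge0,
\end{equation}
and condition (b) of Theorem \ref{Thm GL} holds.
\end{lemma}

\begin{proof}
Let $S\in\cS$. Then $F(iy)\to1$ as $y\to\infty$, so $\beta=0$. The function $F-1$ is the Fourier--Laplace transform of a tempered distribution $\Phi$ supported in $[0,\infty)$. The Fourier transform of a test function decays rapidly between the real line and $\Gamma$, so the contour in the inversion formula can be moved to $\Gamma$. Thus $\Phi$ is given on all of $\R$ by the integral in \eqref{contour}. On $\Gamma$ the factor $e^{-i\omega t}$ grows polynomially, so $\Phi\in C^\infty(\R)$. It vanishes for $t<0$ and hence is flat. Since $\mu$ is the boundary value of $\Re F$, we have $\phi(t)=\Phi(t)+\Phi(-t)$.

Conversely, let $\beta=0$ and let $\phi$ be smooth and flat. Split the integral \eqref{Laplace} by a cut-off function equal to $1$ on $[0,R]$. Integration by parts shows that the first part is $O(|\omega|^{-p})$ in $\C_+$ for every $p$. The second part is $O(|\omega|^re^{-R\Im\omega})$ for $\Im\omega\ge2$, where $r$ depends only on the order of the tempered distribution $\phi$. On $\Gamma$ this is $O(|\omega|^{r-2R})$. Since $R$ is arbitrary, $S\in\cS$.

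To verify (b), consider the space of all $g\in L_2(\R)$ supported in $[-R,R]$ whose Fourier transforms vanish $\mu$-almost everywhere. Each of them satisfies $g+\frac12\phi*g=0$ on $\R$. So this space is finite-dimensional, consists of functions from $C_0^\infty(\R)$ and is invariant under $d/dx$. Differentiation has no compactly supported eigenfunctions, so the space is trivial.
\end{proof}

\begin{proposition}\label{Prop half}
The formula $m(\omega^2)=i\omega F(\omega)$, which is equivalent to \eqref{Spm}, defines a one-to-one correspondence $S\mapsto q_S$ between $\cS$ and the set of real flat potentials in $C^\infty[0,\infty)$ whose Neumann operator has a discrete spectrum contained in $(0,\infty)$.
\end{proposition}

\begin{proof}
Let $q$ be such a potential and $\rho$ its Dirichlet spectral measure. Then $m(0)<0$ and
\[
m(\lambda)=m(0)+\int_0^\infty\frac{\lambda\,d\rho(t)}{t(t-\lambda)} .
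\]
Hence $F=m(\omega^2)/(i\omega)$ has the form \eqref{F} with $\beta=0$. The measure $\mu$ is related to $\rho$ as in Theorem \ref{Thm GL} and has the atom $-\pi m(0)$ at zero. By that theorem $\phi$ is continuous and $\phi-\phi(0)$ is smooth and flat. By \eqref{Laplace}, $m(\omega^2)-i\omega\to-\phi(0)$ along the imaginary axis, and \eqref{masympt} gives $\phi(0)=0$. So $S\in\cS$ by Lemma \ref{Lem PW}.

Conversely, let $S\in\cS$. Lemma \ref{Lem PW} and Theorem \ref{Thm GL} provide a unique flat potential with the spectral measure $\rho$. The operator is bounded below, so the limit point case holds. Its Weyl function and $i\omega F(\omega)$ are Herglotz functions of $\lambda=\omega^2$ with the same measure, and both equal $i\omega+o(1)$ on the imaginary axis. Hence they coincide. This function is meromorphic and negative for $\lambda\le0$, so the Neumann spectrum is discrete and positive.
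\end{proof}

For $S_-,S_+\in\cS$ define a potential $q[S_-,S_+]$ on $\R$ as $q_{S_+}(x)$ for $x\ge0$ and $q_{S_-}(-x)$ for $x\le0$. It is smooth because both halves are flat.

\begin{proposition}\label{Prop glue}
Let $\lambda_0>0$ and $Z=\{0\}\cup\{\pm\omega_n:\ n\ge0\}$. Then $q[S_-,S_+]\in\Iso$ if and only if $Z(S_-S_+)=Z$.
\end{proposition}

\begin{proof}
The operator is bounded below and has a discrete spectrum, since this is true on both half-lines. A number $\lambda$ is an eigenvalue if and only if $m_-(\lambda)=-m_+(\lambda)$, where the value $\infty$ is allowed. For $\lambda\le0$ this is impossible, because $m_\pm(\lambda)<0$. For $\lambda=\omega^2>0$ it is equivalent to \eqref{product}.
\end{proof}

\section{Deformation of an arbitrary potential into a flat one}\label{S4}

In this section the transmutations \eqref{TC} are used to change the derivatives of $q$ at the origin one at a time. This requires the phases $\theta_n$ not to concentrate near the multiples of $\pi/4$. We say that $q\in\Iso$ is \emph{well placed} if
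\begin{equation}\label{placed}
\limsup_{N\to\infty}\frac1N\sum_{n\in J_N}a_n^2\sin^24\theta_n>0,\qquad N\in\mathbb{N}.
\end{equation}

\begin{lemma}\label{Lem placed}
Every $q\in\Iso$ has a well placed translate $q(\cdot+x_0)$. For a fixed $J$, the passage from $q$ to $q_C$ changes $\log a_n$ and $\theta_n$ by $O(1/\omega_n)$, uniformly in $C$. In particular, it preserves \eqref{placed}.
\end{lemma}

\begin{proof}
By \eqref{WKB}, translation by $x$ replaces $\theta_n$ by $\theta_n+\omega_nx+O(1/\omega_n)$ and multiplies $a_n$ by $1+O(1/\omega_n)$. By \eqref{Weyl}, the functions
\[
\frac1N\sum_{n\in J_N}a_n^2\sin^24(\theta_n+\omega_nx)
\]
are uniformly bounded, and their integrals over $[0,1]$ tend to $1/\pi$. By Fatou's lemma their upper limit is positive at some point $x_0$.

For $j\in J$ and $n\notin J$ we have $\int_{-\infty}^x\psi_j\psi_n\,dt=W(\psi_j,\psi_n)/(\lambda_j-\lambda_n)=O(a_n/\omega_n)$. So by \eqref{TC} the function $T_C\psi_n-\psi_n$ is $O(a_n/\omega_n)$ at the origin, and its derivative is $O(a_n)$.
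\end{proof}

\begin{lemma}\label{Lem jet}
Let $q\in\Iso$ be well placed. Let $j,n_0\ge0$ be integers, $c\in\R$ and $R,\varepsilon>0$. Then the component of $q$ contains a well placed potential $\tilde q$, with normalized eigenfunctions $\tilde\psi_n$, such that
\[
\tilde q^{(j)}(0)=c,\qquad \tilde q^{(p)}(0)=q^{(p)}(0)\quad\text{and}\quad \|\tilde q^{(p)}-q^{(p)}\|_{C[-R,R]}<\varepsilon\quad\text{for }p<j,
\]
and $\|\tilde\psi_n-\psi_n\|_{C^1[-R,R]}<\varepsilon$ for $n\le n_0$.
\end{lemma}

\begin{proof}
By \eqref{WKB}, for $p\ge1$,
\begin{equation}\label{square}
(\psi_n^2)^{(p)}(0)=\tfrac12a_n^2(2\omega_n)^p\bigl(\cos(2\theta_n+p\pi/2)+O(1/\omega_n)\bigr).
\end{equation}
We shall also use the inequality $\sin^24\theta\le2|\cos(2\theta+p\pi/2)|$, valid for all integers $p$.

We begin with the derivatives of order less than $j$; for $j=0$ this step is omitted. The derivative of $q_C$ with respect to $c_n$ at $C=0$ is $-2(\psi_n^2)'$. The vectors $\bigl((\psi_n^2)^{(p)}(0)\bigr)_{p=1}^j$ span $\R^j$. Indeed, otherwise they satisfy a common linear relation. If $p$ is the highest order occurring in it, then \eqref{square} gives $\cos(2\theta_n+p\pi/2)\to0$, contrary to \eqref{Weyl} and \eqref{placed}. By the inverse function theorem there is a continuous family $q_\tau$, $\tau=(\tau_0,\ldots,\tau_{j-1})\in[-\eta,\eta]^j$, of potentials \eqref{qC} with a fixed set $J$ such that $q_0=q$ and
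\[
q_\tau^{(p)}(0)=q^{(p)}(0)+\tau_p,\qquad p<j .
\]
We take $\eta$ so small that all $q_\tau$ satisfy the two inequalities of the lemma with $\varepsilon/2$. By Lemma \ref{Lem placed}, \eqref{WKB} and \eqref{square} hold for the eigenfunctions $\psi_{n,\tau}$ of $q_\tau$ with the same $a_n$ and $\theta_n$, uniformly in $\tau$.

Put $\sigma_n=\operatorname{sgn}\cos(2\theta_n+(j+1)\pi/2)$. By \eqref{Weyl}, \eqref{placed} and \eqref{square} there are $\delta>0$ and an unbounded set of integers $N$ for which
\begin{equation}\label{lower}
\sum_{n\in J_N}\sigma_n(\psi_{n,\tau}^2)^{(j+1)}(0)\ge\delta N^{j+2}\qquad\text{for all }\tau .
\end{equation}
Choose $\kappa_0$ with $2\delta\kappa_0>1+\max_\tau|q_\tau^{(j)}(0)-c|$. For such $N$ apply \eqref{qC} to $q_\tau$ with
\[
J=J_N,\qquad c_n=\kappa\,\sigma_nN^{-j-2},\qquad |\kappa|\le\kappa_0,
\]
and denote the result by $q_{\tau,\kappa}$. The following estimates, in Euclidean and operator norms, are uniform in $\tau$, $\kappa$ and $|x|\le R$ as $N\to\infty$.

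By \eqref{WKB} and \eqref{Weyl}, $|\Psi^{(p)}|=O(N^{p+1/2})$. From $M-C=-CGM$ and $M'=-M\Psi\Psi^TM$ we obtain by induction $\|(M-C)^{(p)}\|=O(\|C\|^2N^p)$. Therefore
\[
(q_{\tau,\kappa}-q_\tau)^{(p)}=-2\sum_{n\in J_N}c_n(\psi_{n,\tau}^2)^{(p+1)}+O(\|C\|^2N^{p+2}).
\]
The sum is $O(\|C\|N^{p+2})$, and $\|C\|=O(N^{-j-2})$. For $p<j$ the whole expression is thus $O(1/N)$, and for $p=j$ the error term tends to zero.

Consider the continuous map which sends $(\tau,\kappa)\in[-\eta,\eta]^j\times[-\kappa_0,\kappa_0]$ to the vector with the components
\[
q_{\tau,\kappa}^{(p)}(0)-q^{(p)}(0)\quad(p<j),\qquad q_{\tau,\kappa}^{(j)}(0)-c .
\]
For large $N$ the $p$-th component has opposite signs on the faces $\tau_p=\pm\eta$. By \eqref{lower}, the last one has opposite signs on the faces $\kappa=\pm\kappa_0$. By the Poincar\'e--Miranda theorem the map has a zero, and we let $\tilde q$ be the corresponding potential. It is well placed by Lemma \ref{Lem placed}.

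It remains to compare the eigenfunctions with $n\le n_0$. Bessel's inequality gives $\bigl|\int_{-\infty}^x\Psi\psi_{n,\tau}\,dt\bigr|\le1$. So by \eqref{TC} the function $\tilde\psi_n-\psi_{n,\tau}$ and its derivative are $O(\|C\|N^{3/2})=O(N^{-1/2})$.
\end{proof}

\begin{theorem}\label{Thm flat}
For every $q\in\Iso$ there is $E_0<\lambda_0$ with the following property. For each $E<E_0$ the component of $q$ contains a potential $\tilde q$ such that $\tilde q-E$ is flat and the Neumann operators of $\tilde q$ on both half-lines have their spectra in $(E,\infty)$.
\end{theorem}

\begin{proof}
Translations form a path in $\Iso$, so we may assume that $q$ is well placed. Put
\[
b=1+\max_{[-1,1]}|\psi_0'/\psi_0|,\qquad E_0=\lambda_0-b-3b^2 .
\]
Apply Lemma \ref{Lem jet} successively for $j=0,1,2,\ldots$, with $c=E$ for $j=0$, $c=0$ for $j\ge1$, and $R=n_0=j+1$. At step $j$ take $\varepsilon\le2^{-j}$ so small that two further conditions hold. First, the logarithmic derivative of the ground state changes on $[-1,1]$ by at most $2^{-j-1}$. Second, for $n\le j$ the vector $(\psi_n(0),\psi_n'(0))$ changes by at most $2^{-j-2}$ times its length.

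The resulting potentials converge in $C^\infty(\R)$ to some $\tilde q$, and $\tilde q-E$ is flat. The operator with the potential $\tilde q$ is bounded below by $\lambda_0$. Since $C_0^\infty(\R)$ is a common core, the operators converge in the strong resolvent sense, and the spectrum of $H_{\tilde q}$ is contained in $\Lambda$. For each $n$ the eigenfunctions converge locally uniformly to a non-trivial solution $\tilde\psi_n$, which is square integrable by Fatou's lemma. Thus $\tilde q\in\Iso$. Components are closed, so $\tilde q$ lies in the component of $q$.

The function $w=\tilde\psi_0'/\tilde\psi_0$ satisfies $w'+w^2=\tilde q-\lambda_0$, and $|w|\le b$ on $[-1,1]$. For a real compactly supported $f\in C^\infty[0,\infty)$ and $g=f'-wf$ we have
\begin{gather*}
\int_0^\infty\bigl(f'^2+(\tilde q-\lambda_0)f^2\bigr)dx=\int_0^\infty g^2dx-w(0)f^2(0),\\
bf^2(0)\le b\int_0^1\bigl(f^2+2|ff'|\bigr)dx\le\int_0^1\bigl(g^2+(b+3b^2)f^2\bigr)dx .
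\end{gather*}
Hence the Neumann operator on $[0,\infty)$ is bounded below by $E_0$. The other half-line is treated in the same way.
\end{proof}

\section{Factorizations of rapidly decaying inner functions}\label{S5}

We now study the ways in which a function $\Theta\in\cS$ can be written as $S_-S_+$. For $\zeta\in\C_+$ put $b_\zeta(\omega)=(1-\omega/\zeta)/(1-\omega/\bar\zeta)$. An \emph{elementary factor} is either $b_\zeta$ with $\Re\zeta=0$ or $b_\zeta b_{-\bar\zeta}$ with $\Re\zeta>0$. By the factorization theorem for meromorphic inner functions (see \cite{MP}), every $S\in\cI$ has the form
\[
S(\omega)=e^{i\alpha\omega}\prod_jg_j(\omega),\qquad\alpha\ge0,
\]
where the $g_j$ are elementary factors, repeated according to multiplicity. For a set $X$ of indices define
\[
S_X(\omega)=e^{i\alpha\omega/2}\prod_{j\in X}g_j(\omega),\qquad\text{so that}\quad S=S_XS_{X^c}.
\]
Let $X$ be random, each index being included independently with probability $1/2$.

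\begin{lemma}\label{Lem random}
There is $\gamma>0$, and for every $p$ there are $p'$ and $A_p$, such that for all $S\in\cS$
\[
\mathbb{E}\,\|S_X\|_p^2\le A_p\|S\|_{p'}^\gamma .
\]
In particular, $S_X\in\cS$ almost surely.
\end{lemma}

\begin{proof}
Let $\xi=s+ih(s)\in\Gamma$ and $|\omega-\xi|\le1$. Let $U$ be the disk with center $s+3ih(s)$ and radius $h(s)$. Then $U\subset\Omega$, and its points have modulus at least $2|\xi|/3$. For every $\zeta\in\C_+$ the mean value of $\log(1/|b_\zeta|)$ over $U$ is at most an absolute constant times
\[
1-|b_\zeta(\omega)|^2=\frac{4\Im\zeta\,\Im\omega}{|\omega-\bar\zeta|^2}.
\]
Indeed, make the affine change of variable which sends $s$ to $0$ and $\xi$ to $i$. Then $U$ becomes a fixed disk, $|\omega-i|\le1/2$, and both quantities are comparable to $\Im\zeta/|\zeta+i|^2$.

Sum over the zeros of $S$, noting that $1-|b_\zeta|^2\le1-|g_j|^2$ when $b_\zeta$ divides $g_j$. We obtain, with an absolute constant $\gamma>0$,
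\[
\gamma\inf_U\log\frac1{|S|}\le\frac12\Bigl(\alpha\Im\omega+\sum_j\bigl(1-|g_j(\omega)|^2\bigr)\Bigr).
\]
By independence,
\[
\mathbb{E}\,|S_X(\omega)|^2=e^{-\alpha\Im\omega}\prod_j\Bigl(1-\frac{1-|g_j(\omega)|^2}2\Bigr)\le\sup_U|S|^\gamma\le\|S\|_{p'}^\gamma\Bigl(\frac{2|\xi|}3\Bigr)^{-\gamma p'} .
\]
By subharmonicity, $\pi\|S_X\|_p^2$ does not exceed the area integral of $|\omega^pS_X(\omega)|^2$ over the $1$-neighborhood of $\Gamma$. Take expectations and choose $\gamma p'>2p+2$.
\end{proof}

\begin{corollary}\label{Cor split}
Let a family of functions $\Theta\in\cS$ be bounded in each of the norms $\|\cdot\|_p$. Then there are constants $B_p$ such that every member of the family can be written as $\Theta=S_-S_+$ with $S_\pm\in\cS$ and $\|S_\pm\|_p\le B_p$ for all $p$.
\end{corollary}

\begin{proof}
By Lemma \ref{Lem random} and Markov's inequality we can choose $B_p$ so that the event $\|\Theta_X\|_p>B_p$ has probability at most $2^{-p-3}$ for every member of the family. The set $X^c$ has the same distribution as $X$. So with probability at least $1/2$ both $\Theta_X$ and $\Theta_{X^c}$ satisfy all the bounds.
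\end{proof}

For the rest of this section let $\lambda_0>0$, and let $\Theta\in\cS$ satisfy $Z(\Theta)=Z$, with $Z$ as in Proposition \ref{Prop glue}.

\begin{lemma}\label{Lem transfer}
Suppose that $\Theta=PQR$ with $P,R\in\cS$ and $Q\in\cI$. Then $q[PQ,R]$ and $q[P,QR]$ lie in the same component.
\end{lemma}

\begin{proof}
Let $Q=e^{2ia\omega}$. Consider the potential which equals $q_P(-x)$ for $x\le0$, zero on $[0,a]$ and $q_R(x-a)$ for $x\ge a$. Computing its Weyl functions we see that it is $q[P,QR]$, and that its translate by $a$ to the left is $q[PQ,R]$. Translations join these two potentials.

Let $Q$ be an elementary factor with a zero $\zeta$. Apply Lemma \ref{Lem Darboux} to $q=q[PQ,R]$ with $z=\zeta^2$. Write $f\simeq g$ if $f-g$ is flat. Since $q$ is flat, \eqref{Spm} means that, with a suitable normalization,
\[
u_+(x,\omega^2)\simeq e^{i\omega x}-S_+(\omega)e^{-i\omega x},\qquad u_-(x,\omega^2)\simeq e^{-i\omega x}-S_-(\omega)e^{i\omega x},
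\]
where $S_-=PQ$ and $S_+=R$. As $S_-(\zeta)=0$, we have $v\simeq e^{-i\zeta x}$. Hence the coefficients of $D$ agree at the origin to infinite order with those of $d(\partial_x)$, where
\[
d(t)=t+i\zeta\quad\text{if }\Re\zeta=0,\qquad d(t)=(t+i\zeta)(t-i\bar\zeta)\quad\text{if }\Re\zeta>0 .
\]
In both cases $d(-i\omega)/d(i\omega)=Q(\omega)$. The new Weyl solutions $Du_\pm$ therefore correspond to the functions $S_+Q$ and $S_-/Q$. The Weyl functions determine the potential, so $q^z=q[P,QR]$. By Lemma \ref{Lem Darboux} it is joined to $q$ by a path.

In general $Q=e^{i\alpha\omega}\prod g_j$. Put $Q_n=e^{i\alpha\omega}g_1\cdots g_n$. By the two cases above, all potentials $q[PQ_n,RQ/Q_n]$ lie in the component of $q[P,QR]$. If the product is infinite, then $PQ_n\to PQ$ and $RQ/Q_n\to R$ in $\C_+$, and these functions are dominated by $|P|$ and $|R|$ respectively. By Lemma \ref{Lem cont} the potentials converge to $q[PQ,R]$. This limit belongs to $\Iso$ by Proposition \ref{Prop glue}, and hence to the same component.
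\end{proof}

\begin{theorem}\label{Thm fibre}
All potentials $q[S_-,S_+]$ with $S_\pm\in\cS$ and $S_-S_+=\Theta$ lie in one component.
\end{theorem}

\begin{proof}
Let $\Theta=PR=P'R'$ be two such factorizations. Identify the elementary factors of $P$ and of $P'$ with subsets of those of $\Theta$. A random set $X$ of factors of $\Theta$ then defines $\Theta_X$, $P_X$ and $P'_X$ simultaneously. By Lemma \ref{Lem random} we can fix $X$ so that $P_X$, $P'_X$, $\Theta_X$ and $\Theta_{X^c}$ all belong to $\cS$. The function $P_X$ divides both $P$ and $\Theta_X$. Applying Lemma \ref{Lem transfer} twice, we find that
\[
q[P,R],\qquad q[P_X,\Theta/P_X],\qquad q[\Theta_X,\Theta_{X^c}]
\]
lie in one component. The same argument applies to $q[P',R']$, and the last potential is the same.
\end{proof}

\section{Connectedness of the isospectral set}\label{S6}

We can now prove the first main result.

\begin{theorem}\label{Thm connected}
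For every sequence $\Lambda$ the set $\Iso$ is connected.
\end{theorem}

\begin{proof}
Suppose that $\Iso$ is the union of two disjoint non-empty relatively closed sets $Y_0$ and $Y_1$. Each component lies in one of them. By Theorem \ref{Thm flat}, for one and the same sufficiently negative $E$ both $Y_0$ and $Y_1$ contain a potential of the kind described there. Subtract $E$ from all potentials and from $\Lambda$. Then $\lambda_0>0$, and by Propositions \ref{Prop half} and \ref{Prop glue} these two potentials have the form
\[
q[S^i_-,S^i_+]\in Y_i,\qquad \Theta_i:=S^i_-S^i_+\in\cS,\qquad Z(\Theta_i)=Z,\qquad i=0,1 .
\]
Put $F_i=(1+\Theta_i)/(1-\Theta_i)$ and
\[
F_\tau=(1-\tau)F_0+\tau F_1,\qquad\Theta_\tau=\frac{F_\tau-1}{F_\tau+1},\qquad0\le\tau\le1 .
\]
The measure of $F_\tau$ in \eqref{F} is a convex combination of two measures whose atoms are exactly the points of $Z$. So $\Theta_\tau\in\cI$ and $Z(\Theta_\tau)=Z$. In $\Omega$ we have
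\[
|\Theta_\tau|\le|F_\tau-1|\le c\bigl(|\Theta_0|+|\Theta_1|\bigr).
\]
Hence the family $\{\Theta_\tau\}$ lies in $\cS$ and is bounded in each norm $\|\cdot\|_p$.

By Corollary \ref{Cor split} every $\Theta_\tau$ has a factorization $S_-^\tau S_+^\tau$ with bounds independent of $\tau$. By Theorem \ref{Thm fibre} the potentials given by all factorizations of $\Theta_\tau$ in $\cS$ lie in only one of the sets $Y_0$, $Y_1$. This partitions $[0,1]$ into two disjoint sets $T_0\ni0$ and $T_1\ni1$. We show that both are closed, which is a contradiction.

Let $\tau_k\in T_i$ and $\tau_k\to\tau$. Passing to a subsequence, we may assume that $S_\pm^{\tau_k}\to S_\pm$ locally uniformly in $\C_+$. Then $|S_\pm|\le1$ and $S_-S_+=\Theta_\tau$, so $S_\pm$ are inner divisors of $\Theta_\tau$ and are meromorphic in $\C$. They inherit the symmetry and the bounds $\|S_\pm\|_p\le B_p$. In a fixed small upper half-disk centered at $0$ we have $1\ge|S_\pm^{\tau_k}|\ge|\Theta_{\tau_k}|\ge1/2$. By reflection the convergence is uniform near $0$, and $S_\pm(0)=1$. Thus $S_\pm\in\cS$. By Lemma \ref{Lem cont},
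\[
q[S_-^{\tau_k},S_+^{\tau_k}]\to q[S_-,S_+]\in\Iso .
\]
Since $Y_i$ is closed in $\Iso$, the limit lies in $Y_i$, that is, $\tau\in T_i$.
\end{proof}

\begin{remark}
The theorem asserts connectedness, not path connectedness: the proofs of Lemma \ref{Lem transfer} and of Theorem \ref{Thm connected} pass to limits. We do not know whether $\Iso$ is always path connected. The set $\Iso$ remains connected in every weaker topology, for instance that of $L_{1,\mathrm{loc}}(\R)$. Potentials that are merely locally integrable are not covered, since Section \ref{S4} uses all derivatives of $q$.
\end{remark}

\section{Characterization of discrete spectra}\label{S7}

The same description of flat potentials reduces the existence problem to the construction of one measure on the set $Z$. The necessity part below is a standard argument; compare \cite{HP}.

\begin{theorem}\label{Thm existence}
The set $\Iso$ is non-empty if and only if condition \eqref{gap} holds.
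\end{theorem}

\begin{proof}
Let $q\in\Iso$. Fix a non-zero $\chi\in C_0^\infty(1,2)$ and put $f(x)=\chi(x/R)e^{i\omega x}$. Then
\[
\|(H_q-\omega^2)f\|\le(c\omega/R+c_R)\|f\|,\qquad\omega>0,
\]
where $c$ does not depend on $R$. Since $R$ is arbitrary, $\operatorname{dist}(\omega^2,\Lambda)=o(\omega)$. This gives \eqref{gap}.

Conversely, assume \eqref{gap}. Adding a constant, we may suppose that $\lambda_0>0$. Then $\omega_{n+1}-\omega_n\to0$. It suffices to construct an even measure $\mu$ whose atoms are exactly the points of $Z$, with bounded mass on unit intervals, for which the distribution \eqref{phi} is a smooth flat function. Indeed, by \eqref{F} with $\beta=0$ and Lemma \ref{Lem PW} such a measure defines $\Theta\in\cS$ with $Z(\Theta)=Z$. Corollary \ref{Cor split} and Proposition \ref{Prop glue} then give a potential in $\Iso$.

First we make $\phi$ smooth. Let $\chi_j(s)=\chi(2^{-j}s)$ be a dyadic partition of unity, where now $\chi\in C_0^\infty(\R\setminus\{0\})$ is even and non-negative. For $j\ge j_0$ choose $R_j\ge1$, $R_j\to\infty$, so that all gaps of $Z$ meeting $\operatorname{supp}\chi_j$ have length at most $1/(4R_j)$. Subdivide the other gaps to the same length, symmetrically with respect to $0$. By Lemma \ref{Lem quad} the enlarged set carries a measure $\nu_j$ with positive weights which integrates exactly all integrable entire functions of exponential type at most $R_j$. Averaging $\nu_j$ with its reflection, we may take it even. The measures $\nu_j$ have uniformly bounded mass on unit intervals.

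Let $g\in C_0^\infty(\R)$ and let $r$ be any positive integer. Cutting off the Fourier transform smoothly, we write $g(2^{-j}s)$ as the sum of an integrable entire function of type at most $1$ and a remainder which is $O\bigl(2^{-j(r+1)}(1+2^{-j}|s|)^{-2}\bigr)$. Since $R_j\to\infty$, it follows that
\begin{equation}\label{quaderr}
\int_\R g(2^{-j}s)e^{ist}\bigl(d\nu_j(s)-ds\bigr)=O(2^{-jr}),\qquad j\to\infty,
\end{equation}
locally uniformly in $t$. Let $\mu_0$ be the measure $\sum_{j\ge j_0}\chi_j\nu_j$ plus unit masses at the finitely many points of $Z$ which this sum misses. Its atoms are exactly the points of $Z$. By \eqref{quaderr} with $g(s)=s^p\chi(s)$, $p=0,1,\ldots$, the distribution $\phi_0$ corresponding to $\mu_0$ is an even function from $C^\infty(\R)$.

Next we make $\phi$ flat, as in Borel's lemma. We take
\[
\mu=\Bigl(1+\sum_{p\ge0}g_p\Bigr)\mu_0,\qquad g_p(s)=\chi(s/N_p)\,P_p(s^2/N_p^2),
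\]
where the $N_p$ are rapidly increasing powers of $2$ and $P_p$ is a real polynomial of degree at most $p$. Suppose that $g_0,\ldots,g_{p-1}$ have been chosen. We require that $\int g_ps^{2k}d\mu_0=0$ for $k<p$, and that $\int g_ps^{2p}d\mu_0$ take the value which cancels the derivative of order $2p$ at zero of the function $\phi$ built so far. This is a linear system for the coefficients of $P_p$. By \eqref{quaderr} its normalized matrix
\[
\Bigl(\frac1{N_p}\int_\R\chi(s/N_p)(s/N_p)^{2k+2k'}d\mu_0(s)\Bigr)_{k,k'=0}^p
\]
tends, as $N_p\to\infty$, to the positive definite matrix $\bigl(\int\chi(s)s^{2k+2k'}ds\bigr)$. So for large $N_p$ the system is solvable and $g_p=O(N_p^{-2p-1})$. The contribution of $g_p\mu_0$ to the derivatives of $\phi$ of order less than $2p$ is then $O(1/N_p)$, uniformly on $\R$.

Choose $N_p$ so that these contributions are at most $2^{-p}$, $|g_p|\le1/2$, and the supports of the $g_p$ are disjoint. Then $\mu$ has the same atoms as $\mu_0$, and the series for $\phi$ converges in $C^\infty(\R)$. All even derivatives of $\phi$ vanish at zero by construction, and the odd ones vanish because $\phi$ is even.
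\end{proof}

\section{Examples}\label{S8}

\subsection{The harmonic oscillator}
For $\Lambda=\{1,3,5,\ldots\}$, Theorem \ref{Thm connected} states that the set of all smooth potentials isospectral to $x^2$ is connected. The families studied in \cite{MT,CKK} consist of perturbations of $x^2$ that decay at infinity, whereas here no relation between the potential and $x^2$ is assumed.

\subsection{Perturbed Bessel equations}
Consider \eqref{Bessel} on $(0,\infty)$, with the Dirichlet condition at zero when $\ell=0$.

\begin{corollary}
Let $\ell\ge0$ be an integer. A sequence $\Lambda$ is the spectrum of equation \eqref{Bessel} for some real even $q\in C^\infty(\R)$ if and only if it satisfies \eqref{gap}.
\end{corollary}

\begin{proof}
Necessity is proved as in Theorem \ref{Thm existence}. For sufficiency let $\lambda_0>0$, and let $\Theta\in\cS$ be the function constructed in that proof. The Dirichlet eigenvalues of $q_\Theta$ are the poles of its Weyl function, so they form the sequence $\Lambda$. The even extension of $q_\Theta$ is smooth. This settles the case $\ell=0$.

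Suppose that the statement holds for $\ell$ with a potential $q$. The regular solution for a fixed $\lambda<\lambda_0$ has the form $v=x^{\ell+1}g(x)$, where $g$ is even, smooth and positive. The Darboux transformation with $v$ gives equation \eqref{Bessel} with $\ell+1$ and the even smooth potential $q-2(\log g)''$. Since $1/v$ is not square integrable near $0$, the argument in the first part of the proof of Lemma \ref{Lem Darboux} shows that the spectrum is unchanged.
\end{proof}

\subsection{Irregular sequences}
Condition \eqref{gap} requires no asymptotic formula for the eigenvalues and no lower bound on their spacing. For example, the primes $p_n$ form the spectrum of a smooth potential on the line if and only if $p_{n+1}-p_n=o(\sqrt{p_n})$.

\appendix
\section{Continuous dependence of the potential on the inner function}\label{AppA}

The passages to the limit in Sections \ref{S5} and \ref{S6} rest on the following statement.

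\begin{lemma}\label{Lem cont}
Let $S_k,S\in\cS$. Suppose that $S_k\to S$ locally uniformly in $\C_+$ and that $\sup_k\|S_k\|_p<\infty$ for every $p$. Then $q_{S_k}\to q_S$ in $C^\infty[0,\infty)$.
\end{lemma}

\begin{proof}
Outside a fixed compact part of $\Gamma$ we have $|S_k|\le1/2$. On that part $S_k\to S$ uniformly, and $|S|<1$. Hence $|F_k-1|\le c|S_k|$ on $\Gamma$ with $c$ independent of $k$. By \eqref{contour} and dominated convergence, $\phi_k\to\phi$ in $C^\infty(\R)$.

The substitution $t=xt_1$, $y=xy_1$ turns \eqref{GL} into a Fredholm equation of the second kind in $C[0,1]$. Its operator and its right-hand side are smooth functions of $x\ge0$. They converge as $k\to\infty$, together with all their $x$-derivatives, locally uniformly in $x$. The limiting operator is invertible for every $x$ by Theorem \ref{Thm GL}. Since inversion of operators is a smooth map, $K_k(x,x)\to K(x,x)$ in $C^\infty[0,\infty)$.
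\end{proof}

\section{Positive quadrature formulas on irregular sets}\label{AppB}

For completeness we give the argument of \cite{MNW} in the form used in Section \ref{S7}.

\begin{lemma}\label{Lem quad}
Let $(y_i)_{i\in\mathbb{Z}}$ be an increasing sequence with $y_i\to\pm\infty$ as $i\to\pm\infty$ and $d_i:=y_{i+1}-y_i\le1/(4R)$. Then there are weights $w_i\in[2d_i/3,4d_i/3]$ such that
\[
\int_\R f(s)\,ds=\sum_iw_if(y_i)
\]
for every entire function $f$ of exponential type at most $R$ which is integrable on $\R$.
\end{lemma}

\begin{proof}
It is enough to consider functions that are real on $\R$. By Bernstein's inequality in $L_1(\R)$,
\[
\sum_i\int_{y_i}^{y_{i+1}}|f(s)-f(y_i)|\,ds\le\frac{\|f'\|_{L_1}}{4R}\le\frac14\|f\|_{L_1}.
\]
Hence $\|f\|_{L_1}\le\frac43\sum d_i|f(y_i)|$, and
\[
\Bigl|\int_\R f(s)\,ds-\sum_id_if(y_i)\Bigr|\le\frac13\sum_id_i|f(y_i)| .
\]
The expression under the modulus sign on the left is thus a linear functional of norm at most $1/3$ on a subspace of the weighted space $\ell_1(d_i)$. By the Hahn--Banach theorem it equals $\sum e_id_if(y_i)$ with real $|e_i|\le1/3$. Put $w_i=(1+e_i)d_i$.
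\end{proof}

\end{document}
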